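\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Localisation and delocalisation in a random magnetic field]{Localisation, Hall plateaus and delocalisation\\ in a strongly fluctuating random magnetic field\\ with long but finite correlations along one direction}
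\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a spinless charged particle in the plane under the sole influence of a positive, stationary random magnetic field. The field has a finite range of dependence, which is long in one direction. Its fluctuations may be arbitrarily strong, so that the spectrum may be a half-line. We show that the local energy-band functions have sharp percolation thresholds $E_0<E_1<\dots$ and that these govern the quantum dynamics. In any bounded energy range, and for a sufficiently long correlation length, all energies outside prescribed small windows around the thresholds are dynamically localised. The Hall conductance equals $n$ between the windows at $E_{n-1}$ and $E_n$. Each window contains an energy at which wave packets spread at least like a power of time. Thus the ballistic continuum found by Leschke, Warzel and Weichlein at infinite correlation length gives way to a quantum Hall staircase, whose mobility edges converge to classical percolation thresholds.
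\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A two-dimensional electron in a \emph{random magnetic field} (RMF) is a standard model for composite fermions and for heterostructures covered with irregular magnets. The basic problem, much debated in physics \cite{AMW,LC}, is to decide at which energies the particle is localised and whether there are energies at which it is not.

Leschke, Warzel and Weichlein \cite{LWW} solved a limiting case. Their RMF has a non-zero mean and does not depend on $x_2$. Under mild conditions its spectrum is purely absolutely continuous and the motion along $x_2$ is ballistic. For a RMF with finite correlation lengths, the rigorous results known to us concern localisation near edges of the spectrum, where the density of states is very small. They are due to Klopp, Nakamura, Nakano and Nomura on the lattice \cite{KNNN}, to Ghribi, Hislop and Klopp \cite{GHK} and Ueki \cite{Ueki} for random vector potentials, and to Erd\H os and Hasler for positive stationary fields \cite{EH1,EH2}. A recent preprint \cite{OAI} claims pure-point spectrum at all energies for the planar Anderson model. Its method uses that the operator is real, and so does not cover magnetic fields.

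Here we treat the bulk of the spectrum for a class of positive RMFs of arbitrary strength, whose correlation length along $x_2$ is large but finite. The correlation length along $x_1$ is arbitrary. Up to an error which vanishes as the former length grows, we determine which energies are localised and which are not (Theorem~\ref{thm:main}). The answer differs completely from that of \cite{LWW}. Transport survives only near a discrete sequence of energies, and it does survive there.

The mechanism is a phase-space version of the percolation picture of the quantum Hall effect \cite{Ior,KL,Tru}. For scalar disorder in a strong constant field, Combes and Hislop \cite{CH} and Wang \cite{Wang} used percolation to prove localisation away from the centres of well-separated Landau bands. Germinet, Klein and Schenker \cite{GKS1,GKS2} proved delocalisation for such models at strong field or weak disorder by exhibiting a jump of the Hall conductance. We use both ideas. In our setting, however, the Landau bands may overlap arbitrarily, and the operator is not close to a Landau Hamiltonian, even locally. The role of the potential landscape is taken by the band functions of \cite{LWW}. They are non-linear functionals of the field, and many of them may cross a given energy.

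Section~\ref{sec:det} deals with non-random fields. It shows that the resolvent decays if the band functions have no long level lines. Section~\ref{sec:ran} contains the main theorem and its proof, including a Wegner estimate which remains effective for long correlations. The Appendix proves that the percolation thresholds are sharp.

\section{Schr\"odinger operators with slowly modulated magnetic fields}\label{sec:det}

\begin{definition}[SMF]\label{def:smf}
A \emph{slowly modulated magnetic field} (SMF) is a field $(x_1,x_2)\mapsto b(x_1,\hbar x_2)$, where $0<\hbar\le1$ and $b\in C^2(\R^2)$ is smooth in its second variable $y$, with
\[
0<b_-\le b\le B,\qquad |\partial_y^jb|\le C_j\quad(j\in\N).
\]
\end{definition}

The inverse length $\hbar$ will serve as a semiclassical parameter. In the co-ordinates $x=x_1$, $y=\hbar x_2$ the Schr\"odinger operator on $\mathrm L^2(\R^2)$ is
\[
H=H(b)=\Pi_1^2+\Pi_2^2,\qquad \Pi_1=-i\partial_x,\qquad \Pi_2=-i\hbar\partial_y-a,
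\]
where $a(x,y)=\int_0^xb(x',y)\,dx'$. We write $|z|$ for the maximum norm, $\jb z=1+|z|$, $Q_L=[-L,L]^2$, and $\chi_z$ for the indicator function of the unit square centred at $z\in\Z^2$. The Hilbert--Schmidt norm is $\|\cdot\|_2$. All energies lie below a fixed, arbitrary ceiling $E_*$.

We use the following standard facts, whose constants do not depend on $b$ or $\hbar$. Since $[\Pi_1,\Pi_2]=ib$,
\begin{equation}\label{eq:unc}
\int b|\psi|^2\le2\|\Pi_1\psi\|\,\|\Pi_2\psi\|\le\jb{\psi,H\psi}.
\end{equation}
The diamagnetic inequality gives, for Borel sets $\Omega\subset\R^2$,
\begin{equation}\label{eq:dia}
\|\one_\Omega\one_{[0,E_*]}(H)\|_2^2\le C|\Omega|/\hbar .
\end{equation}
If $\varphi$ is smooth and $\varphi^{(j)}(t)=O(\jb t^{-1-j})$ for all $j$, the Combes--Thomas estimate and the Helffer--Sj\"ostrand formula give \cite{GK}
\begin{equation}\label{eq:smooth}
\|\chi_z\varphi(H)\chi_{z'}\|\le C_{\varphi,N}\jb{z-z'}^{-N}\qquad(N\in\N).
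\end{equation}
For large $L$ let $S_L=Q_{2L/3}\setminus Q_{L/2}$. Let $\theta_L$ be a smooth cutoff with uniformly bounded derivatives, equal to $1$ on $Q_{L/2+1}$ and supported in $Q_{2L/3-1}$. Caccioppoli's inequality gives
\begin{equation}\label{eq:cac}
\begin{aligned}
\|[H,\theta_L](H-E)^{-1}\chi_0\|&\le C\|\one_{S_L}(H-E)^{-1}\chi_0\|,\\
\|[H,\theta_L](H-E)^{-1}\|&\le C\big(1+\|(H-E)^{-1}\|\big).
\end{aligned}
\end{equation}

\subsection{Local energy bands}

Freezing $y$ leads to the effective Hamiltonians of \cite{LWW},
\[
h(y,k)=-\partial_x^2+(k-a(x,y))^2\quad\text{on }\mathrm L^2(\R),
\]
with simple eigenvalues $\varepsilon_0(y,k)<\varepsilon_1(y,k)<\dots$. The map $\Psi(X,y)=(y,a(X,y))$ is a homeomorphism from the plane onto the $(y,k)$-phase space. We call $f_n=\varepsilon_n\circ\Psi$ the $n$th \emph{local band function}. Thus $f_n(X,y)$ is the $n$th eigenvalue of
\begin{equation}\label{eq:fn}
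-\partial_x^2+\Big(\int_X^xb(x',y)\,dx'\Big)^2 .
\end{equation}
Let $f_n^R(X,y)$ be the $n$th Dirichlet eigenvalue of \eqref{eq:fn} on $]X-R,X+R[$.

\begin{lemma}[Properties of the local bands]\label{lem:band}
With constants $C,\gamma_n>0$ depending only on $n$, $b_-$, $B$ and $C_1$, and for $R\ge C$:
\begin{enumerate}
\item $f_n$ and $f_n^R$ are increasing functionals of $b$, and $C$-Lipschitz for the supremum norm of $b$;
\item $(2n+1)b_-\le f_n\le(2n+1)B$, and $f_n$ is $C$-Lipschitz on $\R^2$;
\item $0\le f_n^R-f_n\le CR^{-2}$;
\item $f_{n+1}-f_n\ge\gamma_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The potential in \eqref{eq:fn} increases with $b$ and lies between two harmonic potentials. This gives the monotonicity and the bounds in (ii). The IMS localisation formula and the min-max principle give
\[
\min\{f_n^R,b_-^2R^2/4\}-CR^{-2}\le f_n\le f_n^R,
\]
hence (iii). If $b'\le(1+\delta)b$, the eigenvalues for $b'$ are at most $(1+\delta)^2$ times those for $b$. This gives the Lipschitz bounds in $b$ and in $y$. By Minkowski's inequality and min-max, $\sqrt{\varepsilon_n}$ is $1$-Lipschitz for the supremum norm of $k-a$. This gives the Lipschitz bound in $X$.

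For (iv), consider the functions which vanish at $0$ and have difference quotients in $[b_-,B]$. They form a compact set for locally uniform convergence. The eigenvalues obtained by taking their squares as potentials are continuous on this set, by the estimate behind (iii), and they are simple.
\end{proof}

\subsection{Magnetically confined fields}

Our finite-volume operators will have magnetic walls instead of boundary conditions. Put $M=2E_*+2$. We call a SMF \emph{$L$-confined} if $b\ge M$ outside $Q_{L+3}$ and $b=M$ outside $Q_{4L}$. In that case $|\partial_y^ja|\le4C_jL$ for $j\ge1$.

\begin{lemma}[Eigenfunctions of confined fields]\label{lem:conf}
For an $L$-confined SMF, the spectrum of $H$ in $[0,E_*]$ consists of at most $CL^2/\hbar$ eigenvalues, counted with multiplicity. Every corresponding normalised eigenfunction $\psi$ satisfies
\begin{equation}\label{eq:agmon}
\|e^{d}\psi\|\le C,
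\end{equation}
where $d$ is the Euclidean distance to $Q_{L+3}$. Its current $j=2\operatorname{Re}(\overline\psi\,\Pi_2\psi)$ satisfies
\begin{equation}\label{eq:virial}
-\int x\,b\,j=2\|\Pi_1\psi\|^2\ge b_-^2/(2E_*).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:unc} and Persson's theorem there is no essential spectrum below $M$. Also by \eqref{eq:unc}, at least half of the mass of $\psi$ lies in $Q_{L+3}$, so that \eqref{eq:dia} bounds the number of eigenvalues. Applying \eqref{eq:unc} to $e^d\psi$, first with $d$ truncated, gives $\int(b-E_*-1)e^{2d}|\psi|^2\le0$ and hence \eqref{eq:agmon}.

By elliptic regularity the derivatives of $\psi$ up to order two decay exponentially as well. The energy of $e^{t/2}\psi(e^tx,y)$ is
\[
e^{2t}\|\Pi_1\psi\|^2+\|(-i\hbar\partial_y-a(e^{-t}x,y))\psi\|^2,
\]
and it is stationary at $t=0$. This is the equality in \eqref{eq:virial}. The inequality follows from \eqref{eq:unc}.
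\end{proof}

\subsection{Level lines and decay of the resolvent}

\begin{theorem}[Decay in the absence of long level lines]\label{thm:det}
Consider an $L$-confined SMF with $\hbar=L^{-10}$. Let $\gamma>0$, $0\le E\le E_*-\gamma$ and $N\in\N$. Suppose that $\dist(E,\spec H)\ge L^{-N}$ and that there is a closed set $U$ with $Q_{L/5}\subset U\subset Q_{L/3}$ and
\[
|f_n-E|\ge2\gamma\quad\text{on }\partial U\quad\text{for all }n\in\N_0 .
\]
Then $\|\one_{S_L}(H-E)^{-1}\chi_0\|\le L^{-3}$ if $L\ge L_1$. Here $L_1$ depends only on $N$, $\gamma$, $E_*$ and the constants in Definition~\ref{def:smf}.
\end{theorem}

\begin{remark}
The hypothesis provides a spectral gap along a contour in phase space. It does not provide a corridor in the physical plane in which $H$ has a gap at $E$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We write $\approx$ for equality up to an error of norm $O(L^{-K})$ for every $K$.

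Let $\mathcal S^m$ be the class of smooth symbols $s(y,k)$, with values in the bounded operators on $\mathrm L^2(\R_x)$, such that $\|\partial^\alpha s\|\le C_\alpha L^{m+2|\alpha|}$. Let $\Op$ be the Weyl quantisation with $k\mapsto-i\hbar\partial_y$. After rescaling $y$ and $k$ by $L^2$ this is the usual operator-valued calculus \cite{Teu} with parameter $\hbar L^4=L^{-6}$. Thus $\|\Op(s)\|\le CL^m$, and each order of the Moyal expansion gains a factor $L^{-6}$.

We have $\Pi_2=\Op(p)$ with $p=k-a$. This symbol is unbounded, but $p=k-Mx-\tilde a$ with $\tilde a\in\mathcal S^1$. The expansions are exact for the part $k-Mx$, so they apply to products with $\Pi_2$ and $\Pi_2^2$ once the weights in $x$ and $k$ are accounted for.

Let $\omega\in\mathcal S^0$ be the indicator function of $\Psi(U)$, mollified at scale $L^{-2}$, and put $A=\Op(\omega)$. This operator is self-adjoint. The functions $\sqrt{\varepsilon_n}$ are $CL$-Lipschitz, uniformly in $n$. Hence
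\begin{equation}\label{eq:gap}
\dist(E,\spec h(y,k))\ge\gamma\quad\text{on }\supp\nabla\omega
\end{equation}
for large $L$. In Steps 1--3, $\psi$ is a normalised eigenfunction of $H$ with eigenvalue $\lambda\in J=[E-\gamma/2,E+\gamma/2]$.

\emph{Step 1: if $s\in\mathcal S^m$ is supported in $\supp\nabla\omega$, then $\Op(s)^*\psi\approx0$.}
Put $q=(h-\lambda)^{-1}s$. The derivatives of $h$ of positive order are multiplication operators bounded by $CL^2\jb p$, and $\jb p^2(h+1)^{-1}$ is uniformly bounded because $|\partial_xp|\le B$. By \eqref{eq:gap}, $\jb p^2q\in\mathcal S^m$. On the support of $q$ we have $|k|\le CL$ and $|x|\le C(|p|+L)$. The Moyal expansion therefore gives, for any $K$,
\[
\Op(s)=(H-\lambda)\Op(q)+\Op(s')+O(L^{-K}),
\]
with $s'\in\mathcal S^{m-6}$ and $\supp s'\subset\supp s$. Take adjoints, apply them to $\psi$, and iterate.

\emph{Step 2: $[H,A]\psi\approx0$.}
For any $K$ we have $[H,A]=[\Pi_2^2,A]=\Op(s)+r$. Here $s$ acts by multiplication in $x$ and is supported in $\supp\nabla\omega$, while $s\jb x^{-1}\in\mathcal S^0$ and $r\jb x^{-1}=O(L^{-K})$. By \eqref{eq:agmon}, $\jb x\one_{|x|>2L}\psi\approx0$. It remains to apply Step 1 to $\overline s\,\one_{|x|\le2L}$.

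\emph{Step 3: if $s\in\mathcal S^0$ acts by multiplication with a function $s(x,y,k)$ which vanishes for $|p|\le cL$, then $\Op(s)\psi\approx0$.}
Conjugation by $e^{it\Pi_2}$ fixes $\Pi_2$ and adds the bounded function $\int_0^tb(x,y+\hbar t')\,dt'$ to $\Pi_1$. Hence $e^{it\Pi_2}(H+1)^{-1}e^{-it\Pi_2}$ is smooth in $t$ as an operator from $\mathrm L^2$ to the form domain, with uniform bounds. Its derivatives at $t=0$ are the iterated commutators of $(H+1)^{-1}$ with $i\Pi_2$. It follows that
\[
\|\Pi_2^l(H+1)^{-1}\phi\|\le C_l\|\jb{\Pi_2}^{l-1}\phi\|,
\]
and by induction $\|\Pi_2^l\psi\|\le C_l'$ for all $l$. For a symbol $s\in\mathcal S^m$ of the stated kind,
\[
\Op(s)=\Op(s/p)\,\Pi_2+\Op(s')+O(L^{-K}),
\]
where $s/p\in\mathcal S^{m-1}$ and $s'\in\mathcal S^{m-6}$ are of the same kind. Iteration proves the claim.

\emph{Step 4.}
Choose $\varphi\in C_0^\infty(J)$ equal to $1$ near $E$. Put $g(t)=\varphi(t)/(t-E)$ and $\mathcal P=\one_J(H)$. By \eqref{eq:smooth}, the difference $(H-E)^{-1}-g(H)$ contributes negligibly to the norm in question.

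The rank of $\mathcal P$ is at most $CL^{12}$, and $g$ is $CL^{2N}$-Lipschitz on $\spec H$. Step 2 says that $(H-\lambda)A\psi\approx0$, so $(g(H)-g(\lambda))A\psi\approx0$. Hence $Ag(H)\approx g(H)A\mathcal P$. Taking adjoints and then using the same relation again, we get
\[
g(H)A\approx\mathcal PAg(H)\approx g(H)A\mathcal P\approx Ag(H).
\]
Let $\vartheta$ and $\vartheta'$ be smooth cutoffs, with $\vartheta\chi_0=\chi_0$ and $\supp\vartheta\subset Q_1$, and with $\vartheta'=0$ on $Q_{2L/5}$ and $\vartheta'=1$ outside $Q_{L/2}$. If $(y,k)=\Psi(X,y)$, then $|p|\ge b_-|X-x|$. So Step 3 applies to every term in the Moyal expansions of $\vartheta(1-A)$ and $\vartheta'A$. This gives $\vartheta(1-A)\mathcal P\approx0\approx\vartheta'A\mathcal P$, and therefore
\[
\vartheta'g(H)\vartheta\approx\vartheta'g(H)A\vartheta\approx\vartheta'Ag(H)\vartheta\approx0.\qedhere
\]
\end{proof}

\section{Schr\"odinger operators with random slowly modulated magnetic fields}\label{sec:ran}

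\begin{definition}[RSMF]\label{def:rsmf}
Let $W$ be Gaussian white noise on $\R^2$. A \emph{random slowly modulated magnetic field} (RSMF) is a SMF of the form
\[
b=v*_yF(g),\qquad g=u*W,
\]
where $*_y$ denotes convolution in $y$ and
\begin{enumerate}
\item $u\in C_0^3(\R^2)$ is non-negative and even in each variable, and $|\hat u(\xi)|\ge c\jb\xi^{-s}$ for some $c,s>0$;
\item $v\in C_0^\infty(]-1,1[)$ is non-negative and even, with integral $1$;
\item $F\in C^2(\R)$ has bounded first and second derivatives, $F'(t)\ge ce^{-C|t|}$, and $0<b_-:=\inf F<b_+:=\sup F<\infty$.
\end{enumerate}
\end{definition}

The physical field $b(x_1,\hbar x_2)$ is stationary. Its range of dependence is of order $1$ along $x_1$ and of order $1/\hbar$ along $x_2$. There is no restriction on $b_-$ or on $b_+/b_-$. A shift of $W$ changes $H$ by a translation and a gauge transformation. All norms and traces used below are gauge invariant, hence stationary.

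\subsection{Percolation thresholds and the phase diagram}

We call a random closed subset of $\R^2$ \emph{subcritical} if the probability that it contains a continuum joining $Q_1$ to $\partial Q_L$ decays exponentially in $L$. The following result does not involve $\hbar$. It is proven in the Appendix.

\begin{proposition}[Sharp thresholds]\label{prop:perc}
For a RSMF and each $n\in\N_0$ there is a number $E_n\in[(2n+1)b_-,(2n+1)b_+]$ such that $\{f_n\le E\}$ is subcritical for all $E<E_n$ and $\{f_n\ge E\}$ is subcritical for all $E>E_n$. Moreover, $E_{n+1}\ge E_n+\gamma_n$.
\end{proposition}

We measure transport in a bounded set $J$ of energies by the moments
\[
\mathcal M_p(t,J)=\sum_{z\in\Z^2}\jb z^p\,\E\,\|\chi_ze^{-itH}\one_J(H)\chi_0\|_2^2 .
\]
They are even in $t$, by stationarity. With the Fermi projection $P_E=\one_{]-\infty,E]}(H)$, the Hall conductance in natural units is \cite{BES,AG}
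\begin{equation}\label{eq:hall}
\sigma(E)=2\pi i\sum_{z,z'\in\Z^2}(z_1z_2'-z_2z_1')\,\E\tr(\chi_0P_E\chi_zP_E\chi_{z'}P_E\chi_0),
\end{equation}
whenever the series converges absolutely.

\begin{theorem}[Localisation, Hall plateaus and delocalisation]\label{thm:main}
For every RSMF there is $\kappa>0$ with the following property. Let $n_0\in\N_0$ and $0<\delta<\frac13\min_{n\le n_0}\gamma_n$, and put
\[
J_n=\,]E_n-\delta,E_n+\delta[\,,\qquad \mathcal I=[0,E_{n_0+1}-\delta]\setminus\bigcup_{n\le n_0}J_n .
\]
Then there is $\hbar_0>0$ such that the following holds for all $\hbar\in\,]0,\hbar_0]$.
\begin{enumerate}
\item The spectrum of $H$ in $\mathcal I$ is almost surely pure point. For every $N$,
\begin{equation}\label{eq:dl}
\E\sup_{|\varphi|\le1}\|\chi_z\varphi(H)\one_{\mathcal I}(H)\chi_0\|_2^2\le C_{N,\hbar}\jb z^{-N},
\end{equation}
where $\varphi$ runs over Borel functions. In particular $\sup_t\mathcal M_p(t,\mathcal I)<\infty$ for all $p$.
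\item For all $E\in\mathcal I$ one has $\sigma(E)=\#\{n:E_n<E\}$.
\item For each $n\le n_0$ there is $E_n(\hbar)\in J_n$ such that
\[
\limsup_{t\to\infty}\,t^{-\kappa p}\,\mathcal M_p(t,J)=\infty
\]
for every bounded open interval $J\ni E_n(\hbar)$ and every $p\ge4/\kappa$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) Almost surely, $b$ comes arbitrarily close to every constant in $[b_-,b_+]$ on arbitrarily large squares. This follows from the Cameron--Martin theorem and the finite range of dependence. By Weyl's criterion $\spec H$ contains all the intervals $[(2n+1)b_-,(2n+1)b_+]$. Hence
\[
\spec H=[b_-,\infty[\qquad\text{if }b_+\ge3b_- .
\]
In that case every plateau with $\sigma\ge1$ lies entirely inside the spectrum.

(ii) For $\hbar=0$ the field is $b(x_1,0)$. By \cite[Sec.~3.2]{LWW} its spectrum is purely absolutely continuous, with ballistic transport. Theorem~\ref{thm:main} shows that the limit $\hbar\downarrow0$ is singular. The set of delocalised energies converges, locally in the Hausdorff sense, to the discrete set $\{E_0,E_1,\dots\}$.

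(iii) The theorem does not determine the spectral type inside the windows $J_n$, and $\hbar_0$ depends on $n_0$ and $\delta$. Positivity of the field is used throughout. In particular, the case of zero mean remains open.
\end{remarks}

The proof occupies the next three subsections. We fix $E_*=E_{n_0+1}+3$. To compute $\sigma$ we shall deform $F$ into
\[
F_\tau=b_-+\tau(F-b_-),\qquad0\le\tau\le1 .
\]
The assumptions of Definition~\ref{def:rsmf} hold uniformly for $\tau$ in a compact subset of $]0,1]$. By Lemma~\ref{lem:band}(i), $f_n$ is Lipschitz in $\tau$, uniformly on $\R^2$ and in the realisation. Hence the thresholds $E_n^\tau$ are continuous in $\tau$, and the exponential bounds of Proposition~\ref{prop:perc} are locally uniform in $(\tau,E)$ away from the thresholds. For these reasons \emph{all estimates in Subsections~\ref{ss:weg} and \ref{ss:loc} are locally uniform in $\tau\in\,]0,1]$}, and we suppress $\tau$ there.

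\subsection{A Wegner estimate}\label{ss:weg}

Choose smooth cutoffs $0\le\kappa_1,\kappa_2\le1$ with derivatives bounded uniformly in $L$. We require $\kappa_1=0$ on $Q_{L+1}$ and $\kappa_1=1$ outside $Q_{L+2}$, and $\kappa_2=1$ on $Q_{3L}$ and $\kappa_2=0$ outside $Q_{3L+1}$. Put
\[
\beta=\kappa_2F(g)+M\kappa_1,\qquad b^L=v*_y\beta,\qquad H^L=H(b^L).
\]
For large $L$ the field $b^L$ is $L$-confined, equals $b$ on $Q_L$, and depends only on the noise in $Q_{4L}$. We write $H^{z,L}$ for the same construction around $z\in\Z^2$, in a gauge in which it agrees with $H$ on $z+Q_L$.

\begin{proposition}[Wegner estimate]\label{prop:weg}
There is a number $q$, depending only on $s$, such that
\[
\PP\{\dist(E,\spec H^L)\le\eta\}\le CL^q\eta+C_NL^{-N}
\]
for all $N$, all large $L$, $L^{-10}\le\hbar\le1$, $E\le E_*-1$ and $0<\eta\le1/2$. The constants do not depend on $\hbar$.
\end{proposition}

\begin{remark}
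As in \cite{EH1}, the point is that eigenfunctions carry a current. Our noise does not resolve short distances along $x_2$. We therefore use the virial identity \eqref{eq:virial}, which only requires a dilation along $x_1$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:weg}]
Let $\zeta$ be a smooth cutoff equal to $1$ on $Q_{2L}$ and supported in $Q_{2L+1}$. Put
\[
Y=\frac{\partial_x(x\zeta\beta)}{F'(g)}
=x\zeta\,\partial_xg+\frac{\beta\,\partial_x(x\zeta)+Mx\zeta\,\partial_x\kappa_1}{F'(g)} .
\]
On a unit square, the $C^2$-norm of $g$ has Gaussian tails. So the $C^1$-norm of $Y/L$ on a unit square has bounded moments of all orders. The event $\mathcal G=\{\|Y\|_{C^1}\le L^2\}$ therefore has probability $1-O(L^{-\infty})$.

Let $\rho$ be a smooth mollifier at scale $L^{-4}$. Define a random $\mathcal X\in\mathrm L^2(\R^2)$ by $u*\mathcal X=\rho*Y$. The Fourier multiplier $\hat\rho/\hat u$ is bounded by $CL^{4s}$. Let $D$ denote the Malliavin derivative and $D^*$ its adjoint. The formula for $Y$ and the standard bound on $D^*$ \cite[Sec.~1.3]{Nua} give
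\begin{equation}\label{eq:div}
\E(D^*\mathcal X)^2\le\E\|\mathcal X\|^2+\E\|D\mathcal X\|_2^2\le CL^{8s+4}.
\end{equation}

Moving $W$ in the direction $\mathcal X$ changes the vector potential of $H^L$ at the rate
\[
\dot a=v*_y\int_0^xF'(g)\,(\rho*Y)\,dx' .
\]
Always $\|\dot a\|_\infty\le CL\|Y\|_\infty$. On $\mathcal G$ we have $\|\dot a-v*_y(x\zeta\beta)\|_\infty\le C/L$. The function $v*_y(x\zeta\beta)$ equals $xb^L$ on $Q_{2L-1}$ and is $O(|x|)$ everywhere. Let $j$ be the current of a normalised eigenfunction with eigenvalue at most $E_*$. Since $\int|j|\le2\sqrt{E_*}$, Lemma~\ref{lem:conf} gives, for large $L$,
\begin{equation}\label{eq:mono}
-\int\dot a\,j\ge c_0:=b_-^2/(4E_*)\qquad\text{on }\mathcal G .
\end{equation}

Let $\varphi$ be smooth and non-increasing, equal to $1$ below $E-2\eta$ and to $0$ above $E+2\eta$. We may assume $|\varphi'|\le1/\eta$ everywhere and $|\varphi'|\ge1/(4\eta)$ on $[E-\eta,E+\eta]$. The variable $\Phi=\tr\varphi(H^L)$ is bounded by $CL^{12}$. By min-max it is Lipschitz under shifts of $W$ by $\mathrm L^2$-functions, so it is Malliavin differentiable. The Feynman--Hellmann formula gives
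\[
-\jb{D\Phi,\mathcal X}=\sum_i|\varphi'(\lambda_i)|\Big(-\int\dot a\,j_i\Big),
\]
where the sum runs over orthonormal eigenfunctions. Now use $\E\jb{D\Phi,\mathcal X}=\E[\Phi D^*\mathcal X]$ together with \eqref{eq:div} and \eqref{eq:mono}. This yields
\[
\frac{c_0}{4\eta}\,\PP\big(\mathcal G\cap\{\dist(E,\spec H^L)\le\eta\}\big)
\le CL^{4s+14}+\frac{CL^{13}}\eta\,\E\big[\|Y\|_\infty\one_{\mathcal G^c}\big].
\]
The last expectation is $O(L^{-\infty})$. The claim follows with $q=4s+14$.
\end{proof}

\subsection{Localisation between the thresholds}\label{ss:loc}

Let $I\subset[0,E_*-2]$ be a compact, non-degenerate subinterval of $]E_{n-1},E_n[$, where $E_{-1}=-\infty$. Put
\[
\Gamma_{z,L}(E)=\|\one_{z+S_L}(H^{z,L}-E)^{-1}\chi_z\|,
\]
with the value $\infty$ on the spectrum of $H^{z,L}$.

\begin{lemma}[Decay at fixed energy]\label{lem:msa}
For all sufficiently small $\hbar$,
\[
\sup_{E\in I}\PP\{\Gamma_{0,L}(E)>e^{-L^{1/4}}\}=O(L^{-\infty})\qquad(L\to\infty).
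\]
\end{lemma}

\begin{proof}
Put $\pi(\ell)=\sup_{E\in I}\PP\{\Gamma_{0,\ell}(E)>\ell^{-3}\}$.

\emph{Initial scale.} Let $\ell=\ell_0:=\hbar^{-1/10}$. Choose $\gamma\in\,]0,1[$ with $3\gamma<\dist(I,\{E_{n-1},E_n\})$ and, if $n\ge1$, $6\gamma<\gamma_{n-1}$. For $E\in I$ consider
\[
Z=\{f_{n-1}\ge E-3\gamma\}\cup\{f_n\le E+3\gamma\},
\]
omitting the first set if $n=0$. By Lemma~\ref{lem:band}(iv) the two closed sets are disjoint. By Proposition~\ref{prop:perc} both are subcritical. So, except with probability $Ce^{-c\ell}$, no continuum in $Z$ of diameter at least $\ell/10$ meets $Q_\ell$.

On that event the component $U$ of $Q_{\ell/5}\cup Z$ which contains $Q_{\ell/5}$ lies in $Q_{\ell/3}$. No point of $\partial U$ is interior to $Z$. Hence $f_{n-1}\le E-3\gamma$ and $f_n\ge E+3\gamma$ on $\partial U$. By Lemma~\ref{lem:band}(iii), replacing $b$ by $b^\ell$ changes these two functions on $Q_{\ell/3}$ by $O(\ell^{-2})$. Since the bands are ordered, $b^\ell$ satisfies the geometric hypothesis of Theorem~\ref{thm:det}. By Proposition~\ref{prop:weg}, the spectral hypothesis holds with an integer $N\ge q+16$, except with probability $C\ell^{-16}$. Thus $\pi(\ell_0)\le\ell_0^{-15}$ for small $\hbar$.

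\emph{Induction.} We use a simple form of multiscale analysis \cite{FS}. Let $\ell\ge\ell_0$, $L\ge\ell^{3/2}$ and $G=(H^L-E)^{-1}$. Call $z\in Q_L\cap\Z^2$ \emph{bad} if $\Gamma_{z,\ell}(E)>\ell^{-3}$. Sites at distance greater than $8\ell$ are bad independently. Except with probability $CL^4\pi(\ell)^2+O(L^{-\infty})$, the set of bad sites has diameter at most $8\ell$ and $\|G\|\le e^{L^{1/4}}$.

Suppose that $z$ is not bad, $z+Q_\ell\subset Q_L$ and $|z-z'|>\ell$. Then
\[
\chi_zG\chi_{z'}=\chi_z(H^{z,\ell}-E)^{-1}[H,\theta_\ell(\cdot-z)]\,G\chi_{z'} .
\]
By \eqref{eq:cac}, and since $C\ell^{-3}\ell^2\le1/2$,
\[
\|\chi_zG\chi_{z'}\|\le\tfrac12\max_{|z''-z|\le\ell}\|\chi_{z''}G\chi_{z'}\| .
\]
Of the origin and any given site whose unit square meets $S_L$, at least one is at distance $L/5$ or more from all bad sites. We iterate $\lfloor L/(10\ell)\rfloor$ times from that site, using $G=G^*$ if necessary. This gives
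\[
\Gamma_{0,L}(E)\le CL^2\,2^{-L/(10\ell)}e^{L^{1/4}}\le e^{-L^{1/4}} .
\]
Consequently
\begin{equation}\label{eq:rec}
\pi(L)\le\sup_{E\in I}\PP\{\Gamma_{0,L}(E)>e^{-L^{1/4}}\}\le CL^4\pi(\ell)^2+C_NL^{-N},
\end{equation}
with constants independent of $\hbar$. Along $\ell_{k+1}=\ell_k^{3/2}$ we get $\pi(\ell_k)\le\ell_k^{-15}$ by induction, if $\ell_0$ is large. The exponent $\nu=\liminf_k(-\log\pi(\ell_k)/\log\ell_k)$ thus obeys $\nu\ge15$ and $\nu\ge\frac43\nu-4$. Hence $\nu=\infty$. For a general $L$ apply \eqref{eq:rec} with $\ell=\ell_k$, where $\ell_{k+1}\le L<\ell_{k+2}$.
\end{proof}

From now on $\hbar$ is fixed and constants may depend on it. The passage from one energy to an interval follows an idea of \cite{ETV,Chu}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
It suffices to treat one interval $I$. Fix a large number $r$, let $|z|$ be large and put $L=|z|/10$. For $w\in\{0,z\}$ let
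\[
I_w=\{E\in I:\dist(E,\spec H^{w,L})\ge L^{-r}\}.
\]
The two operators are independent, and each has at most $CL^2$ eigenvalues below $E_*$. By Proposition~\ref{prop:weg}, $I=I_0\cup I_z$ except with probability $CL^{q+2-r}$.

By Lemma~\ref{lem:msa}, Fubini's theorem and Markov's inequality, the set of $E'\in I$ with $\Gamma_{w,L}(E')>e^{-L^{1/4}}$ has measure less than $L^{-4r}$, except with probability $O(L^{-\infty})$. Every $E\in I_w$ is then within $L^{-4r}$ of an $E'\in I$ outside this set. The resolvent identity gives $\Gamma_{w,L}\le3L^{-2r}$ on $I_w$.

Split $I_0$ into Borel sets $\Delta$ of diameter at most $L^{-4r}$. For $E\in\Delta$,
\[
\chi_0\one_\Delta(H)=\chi_0(H^L-E)^{-1}\big([H,\theta_L]+\theta_L(H-E)\big)\one_\Delta(H).
\]
By \eqref{eq:cac} this gives $\|\chi_0\one_\Delta(H)\|_2\le CL^{-2r}\|\one_{Q_L}\one_\Delta(H)\|_2$. Summing the squares and using \eqref{eq:dia}, we obtain $\|\chi_0\one_{I_0}(H)\|_2\le CL^{1-2r}$. The same holds at $z$. Therefore
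\[
\sup_{|\varphi|\le1}\|\chi_z\varphi(H)\one_I(H)\chi_0\|_2\le\|\one_{I_0}(H)\chi_0\|_2+\|\chi_z\one_{I_z}(H)\|_2\le CL^{1-2r}.
\]
On the exceptional events we use \eqref{eq:dia}. Since $r$ is arbitrary, \eqref{eq:dl} follows. The RAGE theorem then gives pure-point spectrum.
\end{proof}

\subsection{Hall conductance and delocalisation}

Put $m=q+18$ and $\kappa=1/(2m)$.

\begin{lemma}[Slow transport localises the Fermi projection]\label{lem:fermi}
Let $J$ be a bounded open interval and $p\ge4/\kappa$. Suppose that $\mathcal M_p(t,J)\le K\jb t^{\kappa p}$ for all $t$. Then every $E\in J$ with $E\le E_*-1$ is almost surely not an eigenvalue of $H$, and
\begin{equation}\label{eq:fermi}
\E\|\chi_zP_E\chi_0\|_2^2\le C\jb z^{-12}.
\end{equation}
For given $K$, $p$ and $J$, the constant is locally uniform in $E$ and in $\tau\in\,]0,1]$.
\end{lemma}

\begin{proof}
Let $L$ be large and $\eta=L^{-m}$. Consider $\varphi\in C_0^\infty(J)$ with $|\varphi^{(l)}|\le C_l\eta^{-l}$ for all $l\ge0$. Fourier inversion and Minkowski's inequality give
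\[
\sum_z\jb z^p\,\E\|\chi_z\varphi(H)\chi_0\|_2^2\le C\Big(\int|\hat\varphi(t)|\jb t^{\kappa p/2}dt\Big)^2\le CL^{2m+p/2}.
\]
Since $p\ge8m$, it follows that
\begin{equation}\label{eq:tail}
\E\|\one_{\R^2\setminus Q_{L/2}}\,\varphi(H)\chi_0\|_2^2\le CL^{-2m}.
\end{equation}
Take such a $\varphi$, equal to $1$ on $[E-\eta,E+\eta]$ and supported in $[E-2\eta,E+2\eta]$. For $T=\varphi(H)\chi_0$ we have
\[
\theta_LT=(H^L-E)^{-1}\big(\theta_L(H-E)T+[H,\theta_L]\one_{S_L}T\big),\qquad\|(H-E)T\|_2\le C\eta .
\]
By Proposition~\ref{prop:weg} the resolvent has norm at most $L^{q+12}$, except with probability $CL^{-12}$. With \eqref{eq:dia}, \eqref{eq:cac} and \eqref{eq:tail} we obtain
\begin{equation}\label{eq:ids}
\E\|\one_{[E-\eta,E+\eta]}(H)\chi_0\|_2^2\le\E\|T\|_2^2\le CL^{2q+24-2m}+CL^{-12}\le CL^{-12}.
\end{equation}
Letting $L\to\infty$ and using stationarity shows that $E$ is almost surely not an eigenvalue.

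Now take $L=|z|$ and write $P_E=\varphi_0(H)+\varphi_1(H)+\varphi_2(H)$. Here $\varphi_0\in C_0^\infty(]-1,E_*[)$ does not depend on $L$, the function $\varphi_1$ is of the kind considered in \eqref{eq:tail}, and $|\varphi_2|\le\one_{[E-\eta,E+\eta]}$. The second and third terms obey \eqref{eq:fermi} by \eqref{eq:tail} and \eqref{eq:ids}. For the first, bound the squared Hilbert--Schmidt norm by the operator norm times the trace norm, and use \eqref{eq:smooth} and \eqref{eq:dia}.
\end{proof}

\begin{lemma}[Stability of the Hall conductance]\label{lem:hall}
Let $\mathcal C$ be a connected set of pairs $(\tau,E)$ with $0\le\tau\le1$ and $E\le E_*$. Suppose that \eqref{eq:fermi} holds locally uniformly on $\mathcal C$ and that, at each point of $\mathcal C$, $E$ is almost surely not an eigenvalue. Then $\sigma$ is a constant integer on $\mathcal C$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the terms of \eqref{eq:hall} are $O(\jb z^{-5}\jb{z'}^{-5})$.

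That $\sigma$ is an integer is the index theorem for the Hall conductance \cite{BES,ASS,AG}; see \cite{GKS2} for the continuum. We recall the argument, because our covariance holds only up to random gauge transformations. For $w\in\Z^2+(\frac12,\frac12)$ let $V_w=\sum_ze^{i\arg(z-w)}\chi_z$. By \eqref{eq:fermi}, the mean Schatten $3$-norm of $P_E-V_wP_EV_w^*$ is at most $C\sum_z\jb z^{1-12/3}<\infty$. Hence $\tr(P_E-V_wP_EV_w^*)^3$ is a Fredholm index. It is gauge invariant and independent of $w$, so it is almost surely constant by ergodicity. Connes' area formula identifies its mean with \eqref{eq:hall}, up to the orientation sign. This last step uses only the stationarity of the gauge-invariant traces $\tr(\chi_zP_E\chi_{z'}P_E\chi_{z''}P_E\chi_z)$.

It remains to prove continuity. Let $(\tau_l,E^{(l)})\to(\tau,E)$ in $\mathcal C$, with operators $H_l$ and Fermi projections $P_l$. The vector potential is affine in $\tau$. By the Feynman--Kac--It\^o formula and dominated convergence, $e^{-H_l}\chi_z\to e^{-H}\chi_z$ in Hilbert--Schmidt norm for each $z$. In particular $H_l\to H$ in the strong resolvent sense. Since $E$ is not an eigenvalue, $P_l\to P_E$ and $e^{H_l}P_l\to e^HP_E$ strongly. Thus $P_l\chi_0\to P_E\chi_0$ in Hilbert--Schmidt norm, and every trace in \eqref{eq:hall} converges almost surely. Dominated convergence completes the proof.
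\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We apply Subsection~\ref{ss:loc} with $\delta/2$ in place of $\delta$. By Lemmas~\ref{lem:fermi} and \ref{lem:hall}, $\sigma$ is constant on each interval $]E_{n-1}+\delta/2,E_n-\delta/2[$ with $n\le n_0+1$. For $n=0$ the constant is $0$, because $H\ge b_-$.

Let $n\ge1$ and put $E^\tau=(E_{n-1}^\tau+E_n^\tau)/2$. This energy is continuous in $\tau\in[0,1]$ and equals $2nb_-$ at $\tau=0$. It stays at distance at least $\gamma_{n-1}/2$ from both thresholds.

There is $\tau_0>0$, independent of $\hbar$, such that for $\tau\le\tau_0$ the interval $\{|E-2nb_-|\le b_-/2\}$ contains no spectrum. To see this, work in the co-ordinates $(x_1,x_2)$ and take a partition $\sum_i\vartheta_i^2=1$ into squares of side $\tau^{-1/2}$. On each square there is a gauge in which the vector potential differs from that of the constant field $b_-$ by $O(\tau^{1/2})$, and so does its divergence. The Landau levels of that field are $(2l+1)b_-$. So, for $E$ in the interval,
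\[
\tfrac14b_-^2\|\psi\|^2\le2\sum_i\|(H-E)\vartheta_i\psi\|^2+C\tau\jb{\psi,(H+1)\psi}\le C\|(H-E)\psi\|^2+C\tau\|\psi\|^2 .
\]
This proves the claim. We also take $\tau_0$ so small that $|E^\tau-2nb_-|<b_-/2$ for $\tau\le\tau_0$.

For $\tau\le\tau_0$ the projection $P_{E^\tau}$ is then a fixed smooth function of $H$, and \eqref{eq:fermi} follows from \eqref{eq:smooth} and \eqref{eq:dia}. For $\tau\in[\tau_0,1]$, Subsection~\ref{ss:loc} applies to a neighbourhood of $E^\tau$, with a common $\hbar_0$ by compactness. Lemma~\ref{lem:fermi} then gives \eqref{eq:fermi}. By Lemma~\ref{lem:hall}, $\sigma$ is constant along the curve $(\tau,E^\tau)$. At $\tau=0$ it is the Hall conductance of $n$ filled Landau levels, which is $n$ \cite{ASS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
As in \cite{GKS1}, we argue by contradiction. Suppose that no energy in $J_n$ has the stated property. The moments are locally bounded in $t$, by \eqref{eq:smooth} and \eqref{eq:dia}, if the sharp energy cutoff is replaced by a smooth one. We use this as follows.

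Each $E\in J_n$ lies in an open interval $J$ such that $\mathcal M_p(t,J)\le K\jb t^{\kappa p}$ for some $p\ge4/\kappa$ and all $|t|\ge t_0$. Choose $\phi\in C_0^\infty(J\cap\,]-1,E_*[)$ equal to $1$ near $E$. Multiplication by $\phi(H)$ is bounded for the weight $\jb z^p$, by \eqref{eq:smooth}. So the moments formed with $\phi(H)$ in place of $\one_J(H)$ are $O(\jb t^{\kappa p})$ for all $t$. This is all that the proof of Lemma~\ref{lem:fermi} uses, if the functions $\varphi$ there are supported where $\phi=1$.

Hence the conclusions of Lemma~\ref{lem:fermi} hold locally uniformly on $J_n$. By Lemma~\ref{lem:hall}, $\sigma$ is constant on $J_n$. But the proof of (ii) shows that $\sigma(E_n-3\delta/4)=n$ and $\sigma(E_n+3\delta/4)=n+1$.
\end{proof}

\subsection{An example}

The function $(1-|x|)_+^2$ has the Fourier transform $4(\xi-\sin\xi)/\xi^3$, which is comparable to $\jb\xi^{-2}$. Let $w$ be its threefold convolution power. For arbitrary $\lambda,R>0$ and $0<b_-<b_+$, the functions
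\[
u(x,y)=\lambda\,w(x/R)\,w(y),\qquad F(t)=b_-+\frac{b_+-b_-}{1+e^{-t}}
\]
satisfy Definition~\ref{def:rsmf} with $s=12$. The parameters $\lambda$, $R$, $b_-$ and $b_+$ are fixed before $\hbar$ is taken small. For instance, the field may vary by a factor of a thousand within one magnetic length along $x_1$.

\appendix
\section{On the sharpness of the percolation thresholds}

We combine the decision-tree method of Duminil-Copin, Raoufi and Tassion \cite{DRT}, used for Gaussian level sets in \cite{MV}, with the following three results.

\begin{itemize}
\item \emph{The two-function OSSS inequality} \cite{OSSS}. Let an algorithm determine an event $\mathcal A$ by reading independent variables one at a time, and let it read the $i$th variable with probability $\delta_i$. Then every bounded $G$ obeys $|\operatorname{Cov}(\one_{\mathcal A},G)|\le\sum_i\delta_i\,\E|G-G^{(i)}|$, where $G^{(i)}$ is $G$ with the $i$th variable resampled.
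\item \emph{Pitt's theorem} \cite{Pitt}. Gaussian variables with non-negative covariances are positively associated.
\item \emph{The Gandolfi--Keane--Russo theorem} \cite{GKR}. Consider positively associated site percolation on $\Z^2$ which is invariant under the axis reflections, and invariant and ergodic under each of the two unit translations. If the occupied sites percolate, then almost surely all vacant clusters are finite.
\end{itemize}

Fix $n$, a large $R$ and an integer $N$. Let $\phi$ be the restriction of $f_n^R$ or of $-f_n^R$ to the lattice $N^{-1}\Z^2$. For $L\in\N$ let $T_L$ be the minimum, over nearest-neighbour paths from $0$ to $\partial Q_{L/N}$, of the maximum of $\phi$ along the path. Put $\varrho_L(E)=\PP\{T_L\le E\}$, $\varrho_0=1$ and $\Sigma_L=\sum_{l<L}\varrho_l$.

\begin{lemma}\label{lem:sharp}
If $\varrho_L(E')\to0$, then $\varrho_L(E)$ decays exponentially for every $E<E'$.
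\end{lemma}

\begin{proof}
As independent variables we take the restrictions of $W$ to the unit squares $q_i$. Let $D_i$ be the corresponding Malliavin derivatives. By Lemma~\ref{lem:band}(i),
\[
|T_L(W+h)-T_L(W)|\le C\|u*h\|_\infty\le C\sup_i\|h\|_{\mathrm L^2(q_i)} .
\]
By duality, $\sum_i\|D_iT_L\|\le C$ almost surely.

Let $G$ be the function of $T_L$ which equals $1$ below $E$, equals $0$ above $E+\epsilon$, and is linear in between. The Gaussian $\mathrm L^1$-Poincar\'e inequality gives $\E|G-G^{(i)}|\le2\,\E\|D_iG\|$. Hence
\[
\sum_i\E|G-G^{(i)}|\le C\epsilon^{-1}\big(\varrho_L(E+\epsilon)-\varrho_L(E)\big).
\]
To determine $\mathcal A=\{T_L\le E\}$, choose $l\in\{1,\dots,L\}$ uniformly and explore, inside $Q_{L/N}$, the clusters of $\{\phi\le E\}$ which meet $\partial Q_{l/N}$. A site is inspected only if it lies on this boundary or has a neighbour connected to it. Each $q_i$ affects a bounded number of sites. Averaging over $l$ gives $\delta_i\le C\Sigma_L(E)/L$.

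Moreover, $\operatorname{Cov}(\one_{\mathcal A},G)\ge\varrho_L(E)(1-\varrho_L(E+\epsilon))$. Choose $L_0$ such that $\varrho_L(E')\le1/2$ for $L\ge L_0$. The OSSS inequality and $\epsilon\downarrow0$ give
\begin{equation}\label{eq:di}
\varrho_L'\ge c\,L\,\varrho_L/\Sigma_L\qquad\text{almost everywhere on }]-\infty,E'[,\quad L\ge L_0 .
\end{equation}
Since $\varrho_L$ is non-decreasing in $E$, this inequality may be integrated.

Divide \eqref{eq:di} by $L$, sum, and use $\varrho_l/\Sigma_l\ge\log(\Sigma_{l+1}/\Sigma_l)$. For $E<E'$ this gives
\[
\sum_{l=L_0}^L\frac{\varrho_l(E')}l\ge c\,(E'-E)\big(\log\Sigma_{L+1}(E)-\log L_0\big).
\]
The left-hand side is $o(\log L)$. So $\Sigma_L(E)=L^{o(1)}$ for every $E<E'$. On the other hand, \eqref{eq:di} gives
\[
\varrho_L(E)\le\exp\big(-c\,(E''-E)\,L/\Sigma_L(E'')\big)\qquad(E<E''<E').
\]
A first application shows that $\Sigma_L(E)$ is bounded in $L$ for every $E<E'$. A second one gives exponential decay.
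\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:perc}]
Let $E^-$ be the supremum of the $E$ for which $\{f_n\le E\}$ is subcritical. Let $E^+$ be the infimum of the $E$ for which $\{f_n\ge E\}$ is subcritical. In every square, either $\{f_n\le E\}$ joins the left and right sides or $\{f_n\ge E\}$ joins the top and bottom. So the two sets cannot both be subcritical. With Lemma~\ref{lem:band}(ii) we get
\[
(2n+1)b_-\le E^-\le E^+\le(2n+1)b_+ .
\]
Suppose that $E^+-E^-=7\epsilon>0$. By Lemma~\ref{lem:band} we can choose $R$ and $N$ such that $|f_n^R(z)-f_n(z')|\le\epsilon$ whenever $|z-z'|\le2/N$. The set $\{f_n\le E^-+\epsilon\}$ is not subcritical. Hence connections in the lattice set $\{f_n^R\le E^-+2\epsilon\}$ do not decay exponentially. By Lemma~\ref{lem:sharp}, the lattice set $\{f_n^R\le E^-+3\epsilon\}$ percolates. The same argument for $-f_n^R$ shows that $\{f_n^R\ge E^+-3\epsilon\}$ percolates.

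Declare the sites of the latter set occupied. Then the sites of the former are vacant. This percolation process is stationary, reflection invariant and finitely dependent, hence ergodic under each translation. It is positively associated by Pitt's theorem, because $u\ge0$ and $f_n^R$ is a continuous increasing functional of $g$. This contradicts the Gandolfi--Keane--Russo theorem. Thus $E^-=E^+=:E_n$. The bound $E_{n+1}\ge E_n+\gamma_n$ follows from Lemma~\ref{lem:band}(iv).
\end{proof}

\end{document}
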